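\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pl}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\I}{\infty}
\newcommand{\II}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
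\newcommand{\CK}{\mathcal{K}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[NLS with a Raman term]{Large-data $L^2$ theory for the NLS with a Raman term:\\ scattering at every mass and decay of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation (NLS) on the line with the Raman term $\lambda\partial_x(|u|^2)u$, $\operatorname{Re}\lambda\ne0$, and with cubic and quintic terms of either sign. There are two main results, and neither restricts the size of the data. First, if the cubic term is absent, so that the equation is mass-critical, then every $L^2$ solution is global and scatters. Thus an arbitrarily small Raman term, although it conserves mass, removes the ground state threshold of the focusing quintic NLS. Second, if the cubic term is present, then every $L^2$ solution is global and decays in time average. This decay also holds for nonlocal Raman responses. The proofs use neither integrability nor a conserved energy. They rest on a virial identity in the mass coordinate and on a global-in-time Ozawa--Tsutsumi estimate for arbitrary real potentials in $L^2_{t,x}$.
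\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
The subject of this paper is the long-time behavior of large solutions to
\begin{equation}\label{eq:main}
i\pl_tu+\pl_x^2u=\lm\,\pl_x(|u|^2)u+q|u|^2u+\mu|u|^4u,\qquad u:\R\times\R\to\C,
\end{equation}
where $q,\mu\in\R$ are arbitrary and $\lm\in\C$ satisfies
\begin{equation}\label{eq:raman}
\Re\lm\ne0 .
\end{equation}
For $\mu=0$, this is the case $p(\xi)=i\lm\xi$ of the class
\begin{equation}\label{eq:class}
i\pl_tu+\pl_x^2u=(p(D)|u|^2)u+q|u|^2u,\qquad |p(\xi)|\ls|\xi|,
\end{equation}
for which Hadama \cite{H1} developed a small-data theory in $L^2(\R)$. For $\lm\in\R$, $q<0$ and $\mu=0$, it is the standard model of Raman scattering in an optical fiber \cite{G}. The equation conserves the mass $\|u\|_{L^2}^2$, and it is mass-critical when $q=0$. The usual momentum and energy are not conserved.

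The first main result is scattering without any threshold.

\begin{theorem}[Scattering at every mass]\label{th:scat}
Assume \eqref{eq:raman}, $q=0$ and $\mu\in\R$. Let $M>0$ and $\|\phi\|_{L^2}^2\le M$.
\begin{enumerate}[$(i)$]
\item (Space-time bound) There is a unique global solution $u\in C(\R;L^2)$ to \eqref{eq:main} with $u(0)=\phi$, in the sense of Definition \ref{def:sol}. It satisfies
$$\|u\|_{L^6(\R\times\R)}\le C(M,\lm,\mu).$$
\item (Scattering) There are $\phi_\pm\in L^2(\R)$ such that $\|e^{-it\pl_x^2}u(t)-\phi_\pm\|_{L^2}\to0$ as $t\to\pm\I$.
\end{enumerate}
\end{theorem}

The cubic term is long-range, so scattering should not be expected when $q\ne0$. The second main result says that all solutions nevertheless disperse, also in the focusing case.

\begin{theorem}[Global well-posedness and decay]\label{th:decay}
Assume \eqref{eq:raman}, and let $q,\mu\in\R$.
\begin{enumerate}[$(i)$]
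\item (Global well-posedness) For every $\phi\in L^2(\R)$, there is a unique global solution to \eqref{eq:main} with $u(0)=\phi$. Its mass is conserved, and $u\in C(\R;H^1)$ if $\phi\in H^1$. For every $T>0$, the map $\phi\mapsto u\in C([-T,T];L^2)$ is Lipschitz on bounded subsets of $L^2$.
\item (Decay in time average) For every $M>0$,
\begin{equation}\label{eq:decay}
\lim_{T\to\I}\ \sup_{\|\phi\|_{L^2}^2\le M}\ \frac1T\int_0^T\|u(t)\|_{L^6(\R)}^6\,dt=0 .
\end{equation}
\end{enumerate}
\end{theorem}

By H\"older's inequality, \eqref{eq:decay} implies that $\sup_y\int_y^{y+1}|u(t,x)|^2dx$ tends to zero in time average. Hence \eqref{eq:main} has no solitons, no breathers and no accelerating pulses of finite mass, whatever their trajectory.

The derivative in \eqref{eq:main} is an approximation of a convolution. The decay holds for the convolution model too.

\begin{theorem}[Decay for nonlocal responses]\label{th:nonlocal}
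Let $\CR$ be a finite real measure on $\R$, and let $p(\xi):=\int e^{-ix\xi}d\CR(x)$. Assume that $\xi\Im p(\xi)$ does not change sign on $\R$ and is nonzero almost everywhere near $\xi=0$. Then the global $L^2$ solutions to
\begin{equation}\label{eq:nonlocal}
i\pl_tu+\pl_x^2u=(p(D)|u|^2)u
\end{equation}
satisfy \eqref{eq:decay} for every $M>0$.
\end{theorem}

An example is the response $\CR=c_1\de_0+c_2e^{-x/\tau_2}\sin(x/\tau_1)\II_{x>0}\,dx$ of Blow and Wood \cite{BW}, with $c_1\in\R$, $c_2\neq0$ and $\tau_1,\tau_2>0$.

\begin{remark}[Necessity of \eqref{eq:raman}]
If $\Re\lm=0$, a unimodular gauge transformation turns \eqref{eq:main} into
$$i\pl_tv+\pl_x^2v=q|v|^2v+(\mu+|\lm|^2/4)|v|^4v.$$
This equation has blowup solutions if $q=0$ and $\mu+|\lm|^2/4<0$, and it has solitons if $q<0$. If $q=\mu=0$, all its solutions scatter by Dodson's theorem \cite{D1}. Combined with that theorem, Theorem \ref{th:scat} gives large-data scattering for \eqref{eq:class} with $q=0$ and every linear symbol $p(\xi)=b\xi$, $b\in\C$.
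\end{remark}

\begin{remark}[What is not proved]
The arguments are by compactness, so they give neither an explicit $C(M,\lm,\mu)$ nor a rate in \eqref{eq:decay}. We do not know whether the time average can be removed. Symbols that contain $|\xi|$, such as that of the Calogero--Moser derivative NLS, are not treated.
\end{remark}

\subsection{Comparison with related works}

\subsubsection{Derivative nonlinearities}
Hadama \cite{H1} proved that \eqref{eq:class} is locally well-posed for small $L^2$ data, that small solutions are global if $p$ and $q$ are real, and that they scatter if $q=0$. Large data are treated in \cite{H2} for symbols of order less than one. The null gauge form $\pl_x(|u|^2)u$ had been studied by Tsutsumi \cite{T}, who obtained global solutions for small data, and by Ozawa and Tsutsumi \cite{OT}, who proved local well-posedness in $H^{1/2}$ with a gauge transformation. The transformation used below is of the same kind (see also \cite{K}), and we claim no novelty for the resulting local theory. We know of no earlier large-data scattering or decay theorem under \eqref{eq:raman}.

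\subsubsection{The mass-critical NLS}
For $\lm=q=0$, Dodson proved scattering for all data if $\mu>0$ \cite{D1}, and below the ground state mass if $\mu<0$ \cite{D2}. We follow the concentration-compactness scheme of \cite{KM,TVZ}, and, as in \cite{D1}, we apply a Morawetz-type inequality to a regularization of a minimal counterexample. Two further difficulties arise here. The inequality must hold at every mass in spite of a focusing term, and frequency cascades must be excluded without an energy.

\subsubsection{Raman solitons}
Gordon \cite{G} showed formally that a small Raman term accelerates a soliton at a constant rate. It is known in the physics literature that such a pulse radiates through an Airy tail \cite{AKL}. Tran and Biancalana \cite{TB} found numerically that the Raman soliton of the derivative model is metastable and eventually disappears. Theorems \ref{th:decay} and \ref{th:nonlocal} show that no pulse of finite mass survives in either model, with no assumption that the solution is close to a soliton.

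\subsection{Linear Schr\"odinger equations with square-integrable potentials}
The nonlinear results depend on an estimate for
\begin{equation}\label{eq:lin}
i\pl_tw+\pl_x^2w=V(t,x)w .
\end{equation}
For $V=0$, Ozawa and Tsutsumi \cite{OT} proved
\begin{equation}\label{eq:OT}
\|w_1\ov{w_2}\|_{L^2_t\dot H^{1/2}_x}\ls\|w_1(0)\|_{L^2}\|w_2(0)\|_{L^2},
\end{equation}
and Hadama \cite{H1} extended this to small $V\in L^2_t\dot H^{-1/2}_x$. On a long time interval, the potential generated by a non-scattering solution is too large at low frequencies to be treated as a perturbation. The next theorem shows that such potentials are harmless if they are real. Put
$$\DD:=\langle D\rangle^{-1/2}\pl_x .$$

\begin{theorem}[Global Strichartz estimates]\label{th:lin}
Let $I\subset\R$ be any interval, and let $V_1,V_2\in L^2(I\times\R)$ be real-valued. Let $w_1,w_2$ be solutions to \eqref{eq:lin} with these potentials and with unit mass. Then
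\begin{align}
\|\DD(w_1\ov{w_2})\|_{L^2(I\times\R)}&\ls1+\|V_1\|_{L^2(I\times\R)}+\|V_2\|_{L^2(I\times\R)},\label{eq:bil}\\
\|w_1\|_{L^6(I\times\R)+L^8(I\times\R)}&\ls1+\|V_1\|_{L^2(I\times\R)},\label{eq:68}
\end{align}
with absolute implicit constants.
\end{theorem}

\begin{remark}
The exponent $8$ cannot be lowered. For $N\ll1$, a well of width $N^{-1}$ and depth $N^2$ holds a bound state during a time $N^{-3}$ with $\|V\|_{L^2}\sim1$. The $L^r_{t,x}$ norm of this state is unbounded as $N\to0$ if $r<8$.
\end{remark}

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R)$, and $L^r(I)$ for $L^r(I\times\R)$. Set
$$Y(I):=L^\I_t(I;L^2_x)\cap L^6(I),\qquad X(I):=L^\I_t(I;L^2_x)\cap\big(L^6(I)+L^8(I)\big).$$
For a function $f$ of $x$, define
$$m(f):=\|f\|_2^2,\qquad\si_f:=|f|^2,\qquad n_f(x):=\int_{-\I}^x\si_f,\qquad j_f:=2\Im(\ov f\pl_xf).$$
Subscripts are omitted when no confusion can arise. We say that $f$ is \emph{$(\ep,N)$-localized} around $\xi$ if $\|\II_{|D-\xi|>N}f\|_2\le\ep$. The Fourier transform is unitary.

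Let $S(t):=e^{it\pl_x^2}$, and let $S_V(t,s)$ be the propagator of \eqref{eq:lin}. If $I$ is compact and $V\in L^{3/2}(I)+L^2(I)$ is real, the free Strichartz estimates show that $S_V$ exists, is unitary, maps $L^2$ into $Y(I)$, and depends continuously on $V$; see \cite{Y}.

\section{Formulation of the problem and proof strategy}

\subsection{The gauge transformation}
Replacing $u(t,x)$ by a multiple of $u(t,\pm x)$, we assume from now on that $\Re\lm=-1$. Define
$$\CG(f):=e^{-\lm n_f/2}f.$$
If $g=\CG(f)$, then $1+n_g=e^{n_f}$, and so $\CG^{-1}(g)=(1+n_g)^{\lm/2}g$. Both maps are Lipschitz on bounded subsets of $L^2$ and continuous on $H^1$. For $c\ge1$, consider
\begin{equation}\label{eq:gauged}
i\pl_tv+\pl_x^2v=(\kappa r^2+qr)v,\qquad r:=\frac{\si_v}{c+n_v},\qquad\kappa:=\mu+\frac{|\lm|^2}4 .
\end{equation}

\begin{lemma}\label{lem:gauge}
A function $u\in C(I;H^1)$ solves \eqref{eq:main} if and only if $v=\CG(u)$ solves \eqref{eq:gauged} with $c=1$.
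\end{lemma}

\begin{proof}
Equation \eqref{eq:main} implies $\pl_tn_u=-j_u+(\Im\lm)\si_u^2$. Equation \eqref{eq:gauged} implies $\pl_tn_v=-j_v$, which is the same identity because $j_v=e^{n_u}(j_u-(\Im\lm)\si_u^2)$. Given this identity, the product rule yields
$$(i\pl_t+\pl_x^2)v=e^{-\lm n_u/2}\Big(i\pl_tu+\pl_x^2u-\lm(\pl_x\si_u)u+\tfrac{|\lm|^2}4\si_u^2u\Big).$$
It remains to note that $\si_u=r$.
\end{proof}

\begin{definition}[Solution to \eqref{eq:main}]\label{def:sol}
A function $u\in C(I;L^2)$ is a solution to \eqref{eq:main} if, on each compact subinterval, it is a limit in $C_tL^2_x$ of distributional solutions of class $C_tH^1_x$.
\end{definition}

By Lemma \ref{lem:gauge}, existence and uniqueness follow once \eqref{eq:gauged} is shown to have a global flow that is continuous on $L^2$ and preserves $H^1$. The solution is then $u=\CG^{-1}(v)$, and $|u|\le|v|$.

\begin{remark}
For $\mu=0$, these solutions also satisfy \cite[Definition 2.1]{H1}. Indeed, the right side of \eqref{eq:gauged} is locally in $L^1_tL^2_x$ by the $L^5_tL^{10}_x$ Strichartz estimate. By \eqref{eq:OT}, $\si_v\in L^2_{t,\mathrm{loc}}\dot H^{1/2}_x$ depends continuously on the data. So does $\si_u=(1+n_v)^{-1}\si_v$, since the difference-quotient form of the norm and the maximal inequality give
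$$\|bf\|_{\dot H^{1/2}}^2\ls\|b\|_\I^2\|f\|_{\dot H^{1/2}}^2+\|b'\|_1\|b'\|_3\|f\|_3^2 .$$
One then passes to the limit from $H^1$ solutions by \cite[Lemma 4.5]{H1}. This remark is not used below.
\end{remark}

\subsection{A class of equations that is closed under limits}
A concentrated part of a solution to \eqref{eq:gauged} feels the mass lying to its left, and this mass varies with time. We therefore work with
\begin{equation}\label{eq:gen}
i\pl_tv+\pl_x^2v=V[v]v,\qquad V[v]:=W(t,n_v)\si_v^2+\CR*\big(U(t,n_v)\si_v\big).
\end{equation}
Here $\CR$ is a real measure of total variation at most $1$. The coefficients $W,U:\R^2\to\R$ are measurable in $t$ and Lipschitz in $n$, with
$$|W|,\ |\pl_nW|\le A,\qquad|U|,\ |\pl_nU|\le B.$$
Both \eqref{eq:gauged} and \eqref{eq:nonlocal} have this form. The class is invariant under space-time translations, Galilean transformations and the time reversal $v\mapsto\ov v(-t,x)$. By \emph{rescaling by $K$} we mean passing to $K^{-1/2}v(K^{-2}t,K^{-1}x)$. This preserves $A$, replaces $B$ by $B/K$, and dilates $\CR$.

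A solution to \eqref{eq:gen} is understood to be continuous in $L^2$ and to lie in $Y$ on compact subintervals.

\begin{lemma}[Local theory]\label{lem:local}
Suppose that all masses are at most $M$. The following statements hold with constants that depend on the coefficients only through $A$ and $B$.
\begin{enumerate}[$(i)$]
\item Each $\phi\in L^2$ generates a unique maximal solution. Its mass is conserved, and it is continuous in $H^1$ if $\phi\in H^1$. If its $L^6$ norm is finite in one time direction, then it is global in that direction, and it scatters there if $U=0$.
\item If $\|\phi\|_2$ is small, then $\|v\|_{L^6(I)}\ls\|\phi\|_2$ for $|I|\le1$, and for $I=\R$ if $U=0$.
\item For $\phi$ in a compact subset of $L^2$, the solutions exist on a common interval, and $\|v(t)-\phi\|_2\to0$ uniformly as $t\to0$.
\item (Stability) Let $\|w\|_{L^6(I)}\le L$, and let $|I|\le L$ unless $U=0$. Suppose that
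$$w(t)=S(t)\phi-i\int_0^tS(t-s)V[w]w\,ds+y(t),\qquad\|y\|_{Y(I)}\le\ep(L).$$
Then the solution $v$ with data $\phi$ exists on $I$, and $\|v-w\|_{Y(I)}\le C(L)\|y\|_{Y(I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|n_v-n_w\|_\I\ls\|v-w\|_2$. Put $a:=\|v\|_{L^6(I)}+\|w\|_{L^6(I)}$. H\"older's inequality gives
$$\|V[v]v-V[w]w\|_{L^{6/5}(I)+L^1_tL^2_x}\ls\big(a^4+a^5+B|I|^{1/2}(a^2+a^3)\big)\|v-w\|_{Y(I)} .$$
Since $\|\pl_xn_v\|_\I\ls\|\pl_xv\|_2$, the same bound holds for $\pl_x(V[v]v)$, with $\pl_xv$ in place of $v-w$. These are the estimates on which the usual contraction and subdivision arguments for the quintic NLS rely, and those arguments apply without change. Mass is conserved because $V[v]$ is real.
\end{proof}

Fix a sign $\varsigma\in\{\pm1\}$. We call a solution to \eqref{eq:gen} \emph{monotone} if
$$U=0\qquad\text{and}\qquad\varsigma\,\pl_nW(t,n)\ge1/A\quad\text{for a.e. }t\in\R,\ 0<n<m(v).$$
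This forces $m(v)\le2A^2$. If $q=0$ and $\kappa\ne0$, then solutions to \eqref{eq:gauged} are monotone for suitable $A$ and $\varsigma$. Theorem \ref{th:scat} will follow from the next statement.

\begin{theorem}\label{th:mono}
Every monotone solution on an interval $I$ satisfies $\|v\|_{L^6(I)}^6\le C(A)\,m(v)$.
\end{theorem}

\subsection{Outline of the proof}
The momentum of a monotone solution is strictly monotone in time. A solution that does not disperse must therefore accelerate. On the other hand, accelerating \emph{all} of the mass is expensive. We will see that every $H^1$ solution to \eqref{eq:lin} with a sufficiently regular real potential satisfies
$$\frac d{dt}\int\frac{j}{n+h}\,dx\le\frac12\|V\|_2^2\qquad\text{for all }h>0 .$$
If the solution gains the velocity $\xi$ as a whole, the integral increases by $\xi\log(1+m/h)$. The logarithm is as large as we wish, whereas the right side does not depend on $h$. Hence some mass must be left behind, which a minimal non-dispersing solution cannot afford.

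This argument needs one derivative, and a minimal solution lies only in $L^2$. In Section \ref{sec:key} we prove Theorem \ref{th:lin}. In Section \ref{sec:drift} we use it to approximate rough solutions by $H^1$ functions on long time intervals. Sections \ref{sec:scat} and \ref{sec:decay} contain the two minimality arguments.

\section{Key bilinear estimate}\label{sec:key}

\begin{lemma}\label{lem:GN}
If $\|f\|_1\le1$ and $\|\DD f\|_2\le d$, then $\|f\|_r\ls\max(d,d^{2/3})^{1-1/r}$ for $2\le r\le4$.
\end{lemma}

\begin{proof}
Split $f$ at frequency $N$. The Hausdorff--Young and Sobolev inequalities give
$$\|f\|_r\ls N^{1-1/r}+N^{-1/2-1/r}\langle N\rangle^{1/2}d.$$
Take $N=\max(d,d^{2/3})$.
\end{proof}

The proof below uses an order-zero version of the interaction Morawetz functional of \cite{CGT,PV}. Taking a supremum over translations is a device also used in \cite{IT}.

\begin{proof}[Proof of Theorem \ref{th:lin}]
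\step{Step 0: Reductions.}
By approximation, we may assume that $I$ is compact, that $V_1,V_2\in C_c^\I$, and that the data are Schwartz functions. Then
$$\SA:=\max_{k,l\in\{1,2\}}\ \sup_{y\in\R}\big\|\DD\big(w_k\,\ov{w_l(\cdot+y)}\big)\big\|_{L^2(I)}$$
is finite. Let $b:=\max_k\|V_k\|_{L^2(I)}$. We will prove that
\begin{equation}\label{eq:boot}
\|\DD(w_1\ov{w_2})\|_{L^2(I)}^2\ls1+b\SA .
\end{equation}
The same bound then applies to each pair $(w_k,w_l(\cdot+y))$, for which $b$ and $\SA$ are no larger. Hence $\SA^2\ls1+b\SA$, and \eqref{eq:bil} follows.

\step{Step 1: The monotonicity formula.}
Write $\de_hf(x):=f(x+h/2)-f(x-h/2)$, and define
$$a_k(t,x,h):=w_k(t,x+\tfrac h2)\ov{w_k(t,x-\tfrac h2)},\qquad b_k:=\tfrac12\sgn*_xa_k .$$
Then $\|a_k\|_1\le1$, $|b_k|\le1/2$ and $\pl_xb_k=a_k$. Since $V_k$ is real,
$$\pl_ta_k=2i\pl_x\pl_ha_k-i(\de_hV_k)a_k .$$
Let $g:=w_1\ov{w_2}$ and $H(t,h):=\int a_1\ov{b_2}\,dx=-\int b_1\ov{a_2}\,dx$. We have $\int a_1\ov{a_2}\,dx=\int e^{ih\xi}|\wh g|^2d\xi$. Therefore
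$$\pl_tH=-2i\pl_h\int a_1\ov{a_2}\,dx+E=2\int\xi e^{ih\xi}|\wh g|^2d\xi+E,$$
where
$$E:=i\int V_1\,\de_h(a_1\ov{b_2})\,dx+i\int V_2\,\de_h(b_1\ov{a_2})\,dx .$$
Put $Z(t):=\int_0^\I h^{-1}e^{-h}\Im H(t,h)\,dh$. Since $\int_0^\I h^{-1}e^{-h}\sin(h\xi)\,dh=\arctan\xi$, we get
\begin{equation}\label{eq:Z}
Z'(t)=2\int\xi\arctan\xi\,|\wh g|^2d\xi+\int_0^\I\frac{e^{-h}}h\Im E\,dh .
\end{equation}
The first term on the right is comparable to $\|\DD g\|_2^2$.

\step{Step 2: Boundedness of $Z$.}
Let $\Psi(s,z):=w_1(s+z/2)w_2(s-z/2)$, which is a unit vector in $L^2(\R^2)$. Then
$$H(t,h)=\frac12\iint\sgn(z)\,\Psi(s,z+h)\ov{\Psi(s,z-h)}\,dz\,ds,\qquad H(t,-h)=\ov{H(t,h)} .$$
Thus $Z$ is a constant multiple of the quadratic form, in the variable $z$, with kernel
$$\sgn(z_1+z_2)\ \mathrm{p.v.}\,\frac{e^{-|z_1-z_2|/2}}{z_1-z_2}.$$
On each quadrant where $z_1z_2>0$, this is a convolution kernel with bounded Fourier transform. Where $z_1z_2<0$, its modulus is at most $(|z_1|+|z_2|)^{-1}$, and Hilbert's inequality applies. Hence $|Z|\ls1$.

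\step{Step 3: Estimate of $E$.}
Let $d=d(t,h):=\|\DD a_1\|_2+\|\DD a_2\|_2$, so that $\|d\|_{L^2_t}\le2\SA$. We have
$$|\de_h(a_1\ov{b_2})|\le|\de_ha_1|+|a_1(\cdot-h/2)|\,\big(|a_2|*\II_{[-h/2,h/2]}\big).$$
By Plancherel's theorem, $\|\de_ha_1\|_2\ls(h^{1/2}+h)d$. By Lemma \ref{lem:GN}, the $L^2$ norm of the second term is at most
$$h^{1/2}\|a_1\|_2\|a_2\|_2\ls h^{1/2}d\quad\text{if }d\ge1,\qquad h\|a_1\|_4\|a_2\|_4\ls hd\quad\text{if }d\le1 .$$
The same bounds hold for $\de_h(b_1\ov{a_2})$. Therefore $\int_I|E|\,dt\ls(h^{1/2}+h)\,b\SA$. Integrating \eqref{eq:Z} over $I$ gives \eqref{eq:boot}.

\step{Step 4: Proof of \eqref{eq:68}.}
Now let $d(t):=\|\DD|w_1(t)|^2\|_2$. By Lemma \ref{lem:GN}, $\|w_1(t)\|_6^6\ls d(t)^2$ when $d(t)\ge1$, and $\|w_1(t)\|_8^8\ls d(t)^2$ when $d(t)\le1$. Apply \eqref{eq:bil} with $w_2=w_1$.
\end{proof}

The inhomogeneous estimate follows by the argument of Christ and Kiselev \cite{ChK}.

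\begin{lemma}\label{lem:CK}
Let $I\ni t_0$ be compact, and let $V$ be real with $\|V\|_{L^2(I)}\le1$. Let $f$ belong to a dual Strichartz space, and let $g\in L^2_t(I)$. Assume that
$$\Big|\int_{I'}\int f\ov z\,dx\,dt\Big|\le\|g\|_{L^2_t(I')}$$
for every interval $I'\subset I$ and every solution $z$ to \eqref{eq:lin} of unit mass. Then
$$\Big\|\int_{t_0}^tS_V(t,s)f(s)\,ds\Big\|_{X(I)}\ls\|g\|_{L^2_t(I)} .$$
\end{lemma}

\begin{proof}
Assume $\|g\|_{L^2_t(I)}=1$, and let $\psi(t):=\int_{t_0}^tS_V(t_0,s)f(s)\,ds$. By duality, $\|\psi(t)-\psi(s)\|_2\le\|g\|_{L^2_t(s,t)}$. Take nested partitions of $I$ into $2^l$ intervals, on each of which $\int g^2=2^{-l}$. Let $\psi_l$ be the step function that equals $\psi$ at the left endpoints. Then $\psi_l\to\psi$ uniformly, $\|\psi_0\|_2\le1$, and $\psi_l-\psi_{l-1}$ has $2^l$ steps of norm at most $2^{-l/2}$. Applying \eqref{eq:68} to each step, we get
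$$\|S_V(t,t_0)(\psi_l-\psi_{l-1})\|_{X(I)}\ls2^{l/6-l/2},$$
which is summable in $l$.
\end{proof}

\section{Solutions that stay localized in frequency}\label{sec:drift}
In this section, masses are at most $M$, and implicit constants may depend on $A$ and $M$. We use repeatedly the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN2}
\|f^2\|_2\ls\|f\|_1\|\pl_xf\|_2 .
\end{equation}

\subsection{A virial identity in the mass coordinate}
For $w\in H^1$, a real $P\in L^2$ and a real $F\in C^3([0,m(w)])$, define
\begin{align*}
J_F(w)&:=\int F(n)j\,dx,\\
\CQ_F(w,P)&:=\int\Big(2F'(n)(\pl_x\si)^2-\tfrac13F'''(n)\si^4+2P\,\pl_x(F(n)\si)\Big)dx .
\end{align*}

\begin{lemma}\label{lem:virial}
Let $P\in L^2_t(I;H^1_x)$ be real, and let $w\in C(I;H^1)$ solve \eqref{eq:lin} with potential $P$. Then
$$J_F(w(t))-J_F(w(s))=\int_s^t\CQ_F(w,P)\,dt' .$$
\end{lemma}

\begin{proof}
By approximation, we may assume that $P$ and $w$ are smooth and rapidly decaying. Then
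$$\pl_tn=-j,\qquad\pl_tj=\pl_x^3\si-4\pl_x|\pl_xw|^2-2\si\pl_xP,\qquad4\si|\pl_xw|^2=j^2+(\pl_x\si)^2 .$$
The terms with $j^2$ cancel, and we are left with
$$\frac d{dt}J_F=\int\Big(F'(n)\big((\pl_x\si)^2-\si\pl_x^2\si\big)+2P\,\pl_x(F(n)\si)\Big)dx .$$
Two more integrations by parts give $\CQ_F$.
\end{proof}

Let $m=m(w)$. For $h\notin[-m,0]$, put $F^h(n):=-1/(n+h)$ and $r:=\si/(n+h)$. Since $\pl_x\si/(n+h)=\pl_xr+r^2$, we find
\begin{equation}\label{eq:darboux}
\CQ_{F^h}(w,P)=2\int(\pl_xr)^2dx-2\int P\,\pl_xr\,dx\ge-\frac12\|P\|_2^2 .
\end{equation}
(The potential $P-2\pl_xr$ is the classical binary Darboux transform of $P$ \cite{MS}.) The integral $\int_0^mF^h\,dn$ tends to $-\I$ as $h\downarrow0$, and to $+\I$ as $h\uparrow-m$. Adding a small nonnegative multiple of a suitable $F^h$ to a given weight, we therefore obtain the following lemma.

\begin{lemma}[Removing the mean of a weight]\label{lem:weight}
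Let $F_0\in C^3([0,M])$, $(2M)^{-1}\le m\le M$ and $\theta>0$. There is $F\in C^3([0,m])$ such that $F-F_0$ is nondecreasing, $\int_0^mF\,dn=0$, and
$$\CQ_F(w,P)\ge\CQ_{F_0}(w,P)-\theta\|P\|_2^2\qquad\text{whenever }m(w)=m .$$
The norm $\|F\|_{C^3}$ is bounded in terms of $\theta$, $M$ and $\|F_0\|_{C^3}$.
\end{lemma}

The point of the vanishing mean is the Galilean invariance $J_F(e^{i\xi x}w)=J_F(w)$.

\subsection{Long-time regularization}
For $K>0$, define
$$\Gamma_K(v;I):=\int_I\int\min\big(|v|^6,K^{-1}|v|^8\big)\,dx\,dt .$$
Rescaling by $K$ turns $\Gamma_K$ into $\Gamma_1$. Note that
\begin{equation}\label{eq:Gamma}
\Gamma_1(v;I)\ls\|w\|_{L^8(I)}^8+\|v-w\|_{X(I)}^6\qquad\text{if }\|v-w\|_{X(I)}\le1 .
\end{equation}
Let $\de=\de(A,M)>0$ be a sufficiently small constant. We consider a solution $v$ to \eqref{eq:gen} on a compact interval $I\ni t_0$ such that
\begin{equation}\label{eq:H}
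\Gamma_1(v;I)+B^3|I|\le\de^2,\qquad B\le\de .
\end{equation}
This condition does not bound $\|v\|_{L^6(I)}$. Define
$$E:=\{(t,x)\in I\times\R:|v|>1\},\qquad\beta:=\iint_E|v|^6,\qquad V_0:=V[v]-W(t,n_v)\si_v^2\II_E .$$
Since $|E|\le\beta\le\de^2$, we have $\|f\II_E\|_{L^6(I)}\ls\|f\|_{X(I)}$ for every $f$.

\begin{lemma}\label{lem:split}
Under \eqref{eq:H}, we have $\|V_0\|_{L^2(I)}\le C_0\de$ with $C_0=C_0(A,M)$, and
$$\|v-S_{V_0}(t,t_0)v(t_0)\|_{X(I)}\ls\beta^{5/6}.$$
\end{lemma}

\begin{proof}
The first bound follows from $B|v|^2\le\min(|v|^3,|v|^4)+B^{3/2}|v|$. Let $z$ be a solution of unit mass with potential $V_0$. By \eqref{eq:68},
$$\int_{I'}\int\II_E|v|^5|z|\,dx\,dt\ls\beta^{1/3}\Big(\int_{I'}\int\II_E|v|^6dx\,dt\Big)^{1/2}.$$
The second bound now follows from Lemma \ref{lem:CK}.
\end{proof}

The next lemma takes the place of the long-time Strichartz estimate of \cite{D1}.

\begin{lemma}[Regularization]\label{lem:reg}
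Assume \eqref{eq:H}. Let $0<\ep\le\de$, and let $\psi\in H^1$ satisfy $m(\psi)\le m(v)$, $\|\pl_x\psi\|_2\le\de$ and $\|v(t_0)-\psi\|_2\le\ep$. Then there is a real $P\in L^2_t(I;H^1_x)$ such that $w:=S_P(t,t_0)\psi$ satisfies
\begin{align}
&\|\pl_xw\|_{L^\I_tL^2_x}+\|\pl_x\si_w\|_{L^2(I)}+\|\si_w^2\|_{L^2(I)}+\|V[w]\|_{L^2(I)}\ls1,\label{eq:reg1}\\
&\|v-w\|_{X(I)}+\|P-V[w]\|_{L^2(I)}\ls\ep .\label{eq:reg2}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 0: Setup.}
Let $\Pi:=\II_{|D|\le1}$. Let $\mathcal P$ be the set of real $P$ such that
$$\Pi P=\Pi V_0,\qquad\|P\|_{L^2_tH^1_x}\le2C_0\de .$$
It contains $\Pi V_0$. Fix $P\in\mathcal P$, and put
$$w:=S_P(t,t_0)\psi\in C(I;H^1),\qquad d:=v-w,\qquad e(P):=\|V_0-P\|_{L^2(I)} .$$

\step{Step 1: Bounds for $w$.}
The function $\pl_xw$ solves \eqref{eq:lin} with potential $P$ and forcing term $(\pl_xP)w$. If $z$ is a solution of unit mass with potential $P$, then \eqref{eq:bil} gives
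$$\Big|\int_{t_0}^t\int(\pl_xP)w\ov z\,dx\,ds\Big|\le\|P\|_{L^2_tH^{1/2}_x}\|\DD(w\ov z)\|_{L^2(I)}\ls\de .$$
Hence $\|\pl_xw\|_{L^\I_tL^2_x}\ls\de$, and so $\|\si_w\|_{L^\I(I)}\ls\de$. Lemma \ref{lem:virial} with $F(n)=n$ and \eqref{eq:GN2} give $\|\pl_x\si_w\|_{L^2(I)}^2\ls\de+\de\|\pl_x\si_w\|_{L^2(I)}$. Therefore
\begin{equation}\label{eq:w}
\|\pl_x\si_w\|_{L^2(I)}+\|\si_w^2\|_{L^2(I)}\ls\de^{1/2},\qquad
\|\pl_xV[w]\|_{L^2(I)}\ls(\|\si_w\|_{L^\I(I)}+B)\de^{1/2}\ls\de^{3/2}.
\end{equation}

\step{Step 2: Estimate of $d$.}
The difference $S_{V_0}(t,t_0)v(t_0)-w$ solves \eqref{eq:lin} with potential $V_0$ and forcing term $(V_0-P)w$. The Fourier support of $V_0-P$ lies in $|\xi|\ge1$. Thus, by \eqref{eq:bil}, Lemma \ref{lem:CK} applies with $g=C\|V_0-P\|_2$. Together with \eqref{eq:68} and Lemma \ref{lem:split}, it gives
$$\|d\|_{X(I)}\ls\ep+e(P)+\beta^{5/6}.$$
On $E$ we have $|v|\le2|d|$, because $|w|\le1/2$. Hence $\beta^{1/6}\ls\|d\|_{X(I)}$. Since $\beta\le\de^2$, the last term can be absorbed, and
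\begin{equation}\label{eq:d}
\beta^{1/6}\ls\|d\|_{X(I)}\ls\ep+e(P).
\end{equation}

\step{Step 3: Estimate of $V_0-V[w]$.}
Let $s:=|v|+|w|$ and $g:=s^3\II_{E^c}+Bs$. Using $\|n_v-n_w\|_\I\ls\|d\|_2$, we have
$$\|V_0-V[w]\|_{L^2(I)}\ls\de\|d\|_{L^\I_tL^2_x}+\|gd\|_{L^2(I)}+\de^2|E|^{1/2}.$$
On $E^c$, we have $g\ls1$ and $g^{8/3}\ls s^8+B^3s^2$. On $E$, we have $g^{8/3}+g^3\ls|v|^6$. By \eqref{eq:H} and \eqref{eq:w}, $\iint(g^{8/3}+g^3)\ls\de$. H\"older's inequality gives $\|gd\|_{L^2(I)}\ls\de^{1/3}\|d\|_{X(I)}$. For small $\de$, we conclude from \eqref{eq:d} that
\begin{equation}\label{eq:V0}
\|V_0-V[w]\|_{L^2(I)}\le\tfrac14\big(\ep+e(P)\big).
\end{equation}

\step{Step 4: Conclusion.}
Let $P':=\Pi V_0+(1-\Pi)V[w]$. By \eqref{eq:w}, $P'\in\mathcal P$ if $\de$ is small. By \eqref{eq:V0}, $e(P')\le(\ep+e(P))/4$. After finitely many iterations, we reach $P\in\mathcal P$ with $e(P)\le\ep$. For this $P$, Steps 1--3 give \eqref{eq:reg1} and \eqref{eq:reg2}.
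\end{proof}

\subsection{Absence of drift}

\begin{proposition}\label{prop:drift}
Let $\eta>0$ and $F_0\in C^3([0,M])$. There is $\ep>0$, depending only on $\eta$, $A$, $M$ and a bound for $\|F_0\|_{C^3}$, with the following property. Suppose that $v$ satisfies \eqref{eq:H} on $I=[t_0,t_1]$, that $m(v)\ge1/M$, and that $v(t_0)$ and $v(t_1)$ are $(\ep,\ep)$-localized, possibly around different frequencies. Then there is $w\in C(I;H^1)$ of constant mass $m(w)\le m(v)$ such that
$$\|v-w\|_{X(I)}\le\eta,\qquad\int_I\CQ_{F_0}(w,V[w])\,dt\le\eta .$$
\end{proposition}

\begin{proof}
After a Galilean transformation, $v(t_0)$ is localized around $0$. Apply Lemma \ref{lem:reg} with $\psi:=\II_{|D|\le\ep}v(t_0)$. Let $F$ be the weight from Lemma \ref{lem:weight}, with $m=m(\psi)$ and with $\theta$ to be chosen. By Lemma \ref{lem:virial}, \eqref{eq:reg1} and \eqref{eq:reg2},
$$\int_I\CQ_{F_0}(w,V[w])\,dt\le J_F(w(t_1))-J_F(w(t_0))+C\theta+C_\theta\ep .$$

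At either endpoint, $w$ is $(C\ep,\ep)$-localized around some $\xi$. Since $\|\pl_xw\|_2\ls1$ and $m\ge(2M)^{-1}$, we have $|\xi|\ls1$. Thus $f:=e^{-i\xi x}w$ is bounded in $H^1$, and $f=f_1+f_2$ with $\|\pl_xf_1\|_2+\|f_2\|_2\ls\ep$. By Galilean invariance and an integration by parts,
$$|J_F(w)|=|J_F(f)|\le2\|F(n)f\|_2\|\pl_xf_1\|_2+2\|\pl_x(F(n)f)\|_2\|f_2\|_2\le C_\theta\ep .$$
We finish by choosing first $\theta$ and then $\ep$ small.
\end{proof}

\section{Scattering}\label{sec:scat}

\subsection{Profile decomposition}
For a real $V\in L^{3/2}(\R^2)$ and $z\in L^6(\R^2)$, let $w=\Omega_Vz$ be the solution of
$$w(t)=z(t)-i\int_{-\I}^tS(t-s)V(s)w(s)\,ds .$$
Subdividing time, we have $\|\Omega_Vz\|_{L^6}\le C(\|V\|_{L^{3/2}})\|z\|_{L^6}$. If $z$ is a free solution, then $\Omega_Vz$ solves \eqref{eq:lin} and has the same mass as $z$.

\begin{lemma}\label{lem:weak}
Let $V_k\wto V$ weakly in $L^{3/2}(\R^2)$, and let $z\in L^6(\R^2)$. Then
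$$\int_{-\I}^tS(t-s)(V_k-V)z\,ds\to0\ \text{ in }Y(\R),\qquad\Omega_{V_k}z\to\Omega_Vz\ \text{ in }L^6(\R^2).$$
\end{lemma}

\begin{proof}
For the first claim, we may assume $z\in C_c(\R^2)$. Then $f_k:=(V_k-V)z$ tends weakly to $0$ in $L^{3/2}$ and has a fixed compact support. The map $\phi\mapsto S(t)\phi$ is compact from $L^2$ to $L^3_{\rm loc}(\R^2)$, by local smoothing and the $L^6$ estimate. By duality, $\int_{-\I}^tS(-s)f_k\,ds\to0$ in $L^2$ for each $t$. The convergence is uniform, because $\|f_k\|_{L^{6/5}([s,t])}\ls|t-s|^{1/6}$. Interpolation with the $L^4_tL^\I_x$ bound gives convergence in $Y(\R)$.

The second claim follows from the first one and the identity
$$\Omega_{V_k}z-\Omega_Vz=-i\,\Omega_{V_k}\int_{-\I}^tS(t-s)(V_k-V)\Omega_Vz\,ds.\qedhere$$
\end{proof}

For coefficients, we write $W_k\wto W$ if $W_k(\cdot,n)\to W(\cdot,n)$ weak-$*$ in $L^\I(\R)$ for every $n$. By the Lipschitz bound, every sequence has a convergent subsequence. Moreover, for fixed $v$,
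\begin{equation}\label{eq:Wweak}
W_k(t,n_v(t,x))\to W(t,n_v(t,x))\quad\text{weak-$*$ in }L^\I_{t,x},
\end{equation}
as one sees by approximating $n_v$ uniformly by simple functions.

Let $G$ be the group generated by phase rotations, space-time translations, Galilean transformations and rescalings. It acts isometrically on $L^6(\R^2)$. We use the following theorem from \cite{CaK,BV}, in the formulation of \cite{TVZ}. \emph{A sequence $z_k$ of free solutions with bounded mass has a subsequence for which there are free solutions $z^a$ and elements $g_k^a\in G$, $a\ge1$, such that}
\begin{equation}\label{eq:linprof}
\lim_{b\to\I}\limsup_{k\to\I}\Big\|z_k-\sum_{a\le b}g_k^az^a\Big\|_{L^6(\R^2)}=0,\qquad\sum_am(z^a)\le\limsup_km(z_k),
\end{equation}
\emph{and $(g_k^a)^{-1}g_k^{a'}$ leaves every compact subset of $G$ when $a\ne a'$.}

Now let $v_k$ be solutions to \eqref{eq:gen} on compact intervals $I_k$, with coefficients $W_k,U_k$, with fixed $A,B,\CR$, and with bounded masses and $L^6(I_k)$ norms. Assume either that $U_k=0$ for all $k$, or that $I_k=[0,\ell]$ for all $k$. We extend $v_k$ by the free flow outside $I_k$.

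\begin{proposition}\label{prop:prof}
Along a subsequence, there are $g_k^a\in G$ and profiles $v^a\in C(\R;L^2)\cap L^6(\R^2)$ of constant mass $m_a$ such that the following hold.
\begin{enumerate}[$(i)$]
\item The relations \eqref{eq:linprof} hold with $v_k,v^a$ in place of $z_k,z^a$.
\item The functions $v_k^a:=(g_k^a)^{-1}v_k$ converge to $v^a$ in $L^5_{\rm loc}(\R^2)$. If $t_k\to t$, then $v_k^a(t_k)\wto v^a(t)$ weakly in $L^2$.
\item The image of $I_k$ under $(g_k^a)^{-1}$ converges to an interval $I^a$, possibly degenerate or empty, and
$$\limsup_k\|v_k\|_{L^6(I_k)}^6\le\sum_a\|v^a\|_{L^6(I^a)}^6 .$$
The same holds, along a further subsequence, for any choice of subintervals of $I_k$.
\item On $I^a$, the profile $v^a$ solves an equation of the form \eqref{eq:gen}. Its coefficients are weak limits of those of $v_k^a$, evaluated at $(t,\nu_k(t)+n)$. Here, for a.e. $t$,
\begin{equation}\label{eq:nu}
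n_{v_k^a}-n_{v^a}-\nu_k\to0\ \text{ for all }x,\qquad-o(1)\le\nu_k\le m(v_k)-m_a+o(1).
\end{equation}
If $\varsigma\pl_nW_k\ge1/A$ on $(0,m(v_k))$, then the limit coefficient satisfies this bound on $(0,m_a)$.
\end{enumerate}
When $I_k=[0,\ell]$, each profile with nondegenerate $I^a$ is of one of two types. It is \emph{concentrating} if its frequency scale tends to infinity; then its cubic coefficient is zero. Otherwise it is of \emph{unit scale}; then $g_k^a$ involves neither a rescaling nor a time translation, and $I^a=[0,\ell]$.
\end{proposition}

\begin{proof}
The potentials $V_k:=V[v_k]\II_{I_k}$ are bounded in $L^{3/2}$, and $v_k=\Omega_{V_k}z_k$ for free solutions $z_k$ of the same mass. Apply \eqref{eq:linprof}. The potential $V_k^a$ of $v_k^a$ has the same $L^{3/2}$ norm as $V_k$, so we may assume $V_k^a\wto V^a$. Define $v^a:=\Omega_{V^a}z^a$. Since $\Omega_{V_k}g_k^a=g_k^a\Omega_{V_k^a}$, Lemma \ref{lem:weak} gives $(i)$.

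If $g_k$ leaves every compact subset of $G$ and $f,f'\in L^6$, then $f\cdot g_kf'\to0$ in $L^3$, and $g_kf'\to0$ in $L^5_{\rm loc}$. It suffices to check this for $f,f'\in C_c$, where it is elementary. These facts and $(i)$ give $(iii)$ and the first part of $(ii)$. The second part of $(ii)$ holds because $\pl_tv_k^a$ is bounded in $L^\I_tH^{-2}_x+L^{6/5}_{t,x}$.

Suppose that $I_k=[0,\ell]$ and that $I^a$ is nondegenerate. Then the frequency scale of $g_k^a$ is bounded below. If it is also bounded above, then so is the time translation, and we absorb the limits of both parameters into the profile. Otherwise, the cubic coefficient of $v_k^a$ tends to zero along a subsequence.

For $(iv)$, put $\nu_k(t):=n_{v_k^a}(t,0)-n_{v^a}(t,0)$. Along a subsequence, $v_k^a(t)\to v^a(t)$ in $L^2_{\rm loc}$ for a.e. $t$. This gives the first part of \eqref{eq:nu}, and the second part follows on letting $x\to\pm\I$. Extract weak limits of the shifted coefficients. By \eqref{eq:nu} and \eqref{eq:Wweak}, the coefficients of $v_k^a$ evaluated at $n_{v_k^a}$ converge weak-$*$ to these limits evaluated at $n_{v^a}$. By $(ii)$, we can pass to the limit in the equation; in the unit-scale case, the cubic part of the potential converges weakly in $L^3$. The bound for $\pl_nW$ passes to the limit by \eqref{eq:nu} and Fatou's lemma.
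\end{proof}

\subsection{Critical solutions}
Let $\Lambda(m)$ be the supremum of $\|v\|_{L^6(I)}^6$ over all monotone solutions of mass at most $m$. By Lemma \ref{lem:local} $(ii)$, $\Lambda(m)\ls m^3$ for small $m$. So Theorem \ref{th:mono} is equivalent to $\Lambda(2A^2)<\I$. Suppose that it fails. Then
$$m_c:=\sup\{m:\Lambda(m)<\I\}\in(0,2A^2].$$
We call a maximal monotone solution \emph{critical} if it has mass $m_c$ and infinite $L^6$ norm in both time directions. Let $G_0\subset G$ be the subgroup that fixes $t=0$. It acts unitarily on $L^2(\R)$.

\begin{lemma}\label{lem:PS}
Let $v_k$ be maximal monotone solutions with $\limsup m(v_k)\le m_c$, whose $L^6$ norms on $t>0$ and on $t<0$ both tend to infinity.
\begin{enumerate}[$(i)$]
\item Along a subsequence, $h_kv_k(0)$ converges in $L^2$ for suitable $h_k\in G_0$.
\item If $v_k(0)$ converges in $L^2$, then a subsequence of $v_k$ converges to a critical solution $v$ in $Y(I)$, for every compact interval $I$ in the lifespan of $v$.
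\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. Solutions of mass at most $m_c-\eta$ satisfy $\|v\|_{L^6}^6\le C_\eta m(v)$. Choose $I_k\ni0$ such that $\iint|v_k|^6=C_\eta m_c+2$ on each side of $0$, and apply Proposition \ref{prop:prof}. All profiles are monotone. By $(i)$ and $(iii)$ of that proposition, one of them, say $v^1$, has mass greater than $m_c-\eta$. The others have total mass at most $\eta$, so they contribute at most $1$ to the sum in $(iii)$.

Apply $(iii)$ to the two halves of $I_k$. Since $v^1$ must contribute to both, the image of $t=0$ under $(g_k^1)^{-1}$ stays bounded. By Proposition \ref{prop:prof} $(ii)$, there are $h_k^\eta\in G_0$ and $\phi^\eta\in L^2$ with
$$\limsup_k\|h_k^\eta v_k(0)-\phi^\eta\|_2^2\le\eta .$$
Take a diagonal subsequence as $\eta\to0$. For two small values $\eta,\eta'$, the elements $h_k^\eta(h_k^{\eta'})^{-1}$ stay in a compact set, since otherwise the two approximations of $v_k(0)$ would be asymptotically orthogonal. Hence, for one fixed small $\eta$, the sequence $h_k^\eta v_k(0)$ is totally bounded. This proves $(i)$.

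For $(ii)$, assume $W_k\wto W$. Let $v$ be the maximal solution with coefficient $W$ and data $\lim v_k(0)$; it is monotone. Let $I\ni0$ be any interval with $\|v\|_{L^6(I)}<\I$. By \eqref{eq:Wweak} and Lemma \ref{lem:weak}, $v$ solves the integral equation of $v_k$ on $I$ up to an error that tends to zero in $Y(I)$. Lemma \ref{lem:local} $(iv)$ gives $v_k\to v$ in $Y(I)$. In particular, the $L^6$ norm of $v$ is infinite in both directions, and then $m(v)=m_c$.
\end{proof}

By Lemma \ref{lem:PS}, a critical solution $v$ exists, say on $(T_-,T_+)$. Part $(i)$, applied to its time translates, shows that its orbit is precompact modulo $G_0$. As in \cite{TVZ}, there is thus a compact set $\CK\subset L^2$ such that each $v(t)$ has the form
$$v(t,x)=N(t)^{1/2}e^{i\xi(t)x}f_t\big(N(t)(x-x(t))\big),\qquad f_t\in\CK .$$
The function $N$ is bounded on compact subintervals. By Lemma \ref{lem:local} $(iii)$, there is $c_0>0$ such that $I_t:=[t,t+c_0N(t)^{-2}]$ lies in the lifespan and, throughout $I_t$, half of the mass lies in an interval of length $O(1/N(t))$. A quarter of the mass then lies where $\si\gs N(t)$. Consequently,
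\begin{equation}\label{eq:lower}
\Gamma_1(v;I_t)\gs\min(1,N(t)),\qquad\int_{I_t}\int\si^4\gs N(t),\qquad\int_{I_t}\|\pl_xv\|_2\gs N(t)^{-1}.
\end{equation}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{th:mono}]
We show that there is no critical solution. We use Section \ref{sec:drift} with $B=0$ and $M=\max(2A^2,1/m_c)$. For the constant weight $F_0:=-\varsigma$ and $m(w)\le m_c$, an integration by parts gives
\begin{equation}\label{eq:coer}
\CQ_{F_0}(w,V[w])=\frac23\int\varsigma\,\pl_nW(t,n_w)\,\si_w^4\,dx\ge\frac2{3A}\int\si_w^4\,dx .
\end{equation}

\step{Step 1: A bound in terms of the endpoints.}
Let $v$ be critical. We claim that there is $C_*$ such that
\begin{equation}\label{eq:end}
\Gamma_K(v;[s,t])\le\de^2\qquad\text{whenever }K\ge C_*\max(N(s),N(t)).
\end{equation}
Let $\eta$ be small, and let $\ep$ be given by Proposition \ref{prop:drift}. By compactness of $\CK$, we can choose $C_*$ such that every $v(t)$ is $(\ep,\ep C_*N(t))$-localized. If \eqref{eq:end} fails, increase $K$ until $\Gamma_K=\de^2$, and rescale by $K$. Then Proposition \ref{prop:drift}, \eqref{eq:coer} and \eqref{eq:Gamma} give $\de^2\ls\eta$. This is false for small $\eta$.

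\step{Step 2: Reduction to the case $N(t)\to0$.}
We claim that some critical solution satisfies $\Gamma_1(v;[0,T_+))<\I$. If $N$ is bounded on $[0,T_+)$, this follows from \eqref{eq:end}.

Otherwise, choose $t_k\to T_+$ with $N(t_k)\to\I$. Translate $t_k$ to $0$, and apply the element of $G_0$ that moves $v(t_k)$ into $\CK$. By Lemma \ref{lem:PS} $(ii)$, a subsequence of these solutions converges to a critical solution $\wt v$. Since $\|v\|_{L^6([0,t_k])}\to\I$, every interval $[s,0]$ in the lifespan of $\wt v$ is eventually contained in the image of $[0,t_k]$. Hence \eqref{eq:end} gives $\Gamma_{C_*}(\wt v;[s,0])\le\de^2$ for all such $s$. The time reversal of $\wt v$ has the claimed property.

From now on, $v$ denotes such a solution. By \eqref{eq:lower}, $N(t)\to0$ as $t\to T_+$.

\step{Step 3: Additional regularity.}
Let $t_k\to T_+$. Then $v(t_k)$ is $(\ep_k,\ep_k)$-localized around $\xi_k:=\xi(t_k)$, with $\ep_k\to0$. Fix $t$. For large $k$, \eqref{eq:end} shows that \eqref{eq:H} holds on $[t,t_k]$ after rescaling by $C_*N(t)$. Make the Galilean transformation that moves $\xi_k$ to $0$, and apply Lemma \ref{lem:reg} starting from the right endpoint. We obtain $f_k$ with
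$$\|v(t)-f_k\|_2\to0,\qquad\|(\pl_x-i\xi_k)f_k\|_2\ls N(t).$$
Since $v(t)\neq0$, the sequence $\xi_k$ is bounded. After passing to a subsequence and making one Galilean transformation, we have $\xi_k\to0$. Therefore $v$ takes values in $H^1$, and
\begin{equation}\label{eq:H1}
\|\pl_xv(t)\|_2\ls N(t).
\end{equation}
By Lemma \ref{lem:local} $(i)$, $v$ is continuous in $H^1$.

\step{Step 4: Conclusion.}
We have $\|V[v]\|_2^2\le A^2\int\si^4$. Hence Lemma \ref{lem:weight} and \eqref{eq:coer} give a nondecreasing weight $F$ of mean zero on $[0,m_c]$ such that $\frac d{dt}J_F(v)\gs\int\si^4$. By \eqref{eq:H1}, $J_F(v(t))\to0$ as $t\to T_+$. Integrating from $t$ to $T_+$ and using \eqref{eq:lower} and \eqref{eq:H1}, we find $c_1>0$ with
\begin{equation}\label{eq:neg}
J_F(v(t))\le-c_1\|\pl_xv(t)\|_2 .
\end{equation}

This inequality says that $v$ contracts, although its length scale tends to infinity. To make the contradiction precise, let $\Phi(n):=\int_0^nF$. It is convex and vanishes at $0$ and $m_c$, so $\Phi\le0$. Define
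$$Z_R(t):=-\int_{-R}^R\Phi(n_v(t,x))\,dx\ge0,\qquad\text{so that}\qquad Z_R'(t)=\int_{-R}^RF(n)j\,dx .$$
Note that $Z_R(0)=o(R)$ as $R\to\I$. Put $L:=\int_0^T\|\pl_xv\|_2\,dt$, which tends to infinity as $T\to T_+$ by \eqref{eq:lower}. Take $R:=bL$, where $b$ is a large constant. The equation $\pl_t\si=-\pl_xj$, tested against a cutoff at scale $R$, gives
$$\sup_{0\le t\le T}\int_{|x|>R}\si\,dx\le o(1)+C/b .$$
Hence $|Z_R'-J_F(v)|\ls(o(1)+b^{-1/2})\|\pl_xv\|_2$ on $[0,T]$. By \eqref{eq:neg},
$$0\le Z_R(T)\le\big(o(1)-c_1+Cb^{-1/2}\big)L\qquad\text{as }T\to T_+ .$$
This is impossible if $b$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scat}]
If $\kappa=0$, then \eqref{eq:gauged} is the free equation. Otherwise, Theorem \ref{th:mono} applies, with $A$ determined by $\kappa$ and $M$. In both cases, Lemma \ref{lem:local} shows that the flow of \eqref{eq:gauged} is global, is Lipschitz on bounded sets, and preserves $H^1$. This gives $(i)$.

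Moreover, $v(t)-S(t)\psi\to0$ in $L^2$ as $t\to+\I$ for some $\psi$. Recall that $S(t)\psi-\mathcal M_t\wh\psi\to0$ in $L^2$, where $\mathcal M_tf(x):=(2it)^{-1/2}e^{ix^2/4t}f(x/2t)$. For $t>0$, the map $\CG^{-1}$ commutes with $\mathcal M_t$. Hence $(ii)$ holds with $\wh{\phi_+}:=\CG^{-1}(\wh\psi)$. The case $t\to-\I$ differs only by a reflection.
\end{proof}

\section{Global well-posedness and decay}\label{sec:decay}
We prove Theorems \ref{th:decay} and \ref{th:nonlocal} together. Fix $M>0$. Let $\CC$ denote one of the following two sets:
\begin{itemize}
\item (Local case) all maximal solutions to \eqref{eq:gauged} with $1\le c\le1+M-m(v)$;
\item (Nonlocal case) all maximal solutions to \eqref{eq:nonlocal} with $m(v)\le M$.
\end{itemize}
These are solutions to \eqref{eq:gen} with fixed constants $A$ and $B\ge1$. Implicit constants may now depend on $M$ and on the equation.

\subsection{Global well-posedness}
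If the cubic term is dropped, the solution is monotone or free, so its $L^6$ norm is bounded. On $[-T,T]$, it solves the full integral equation up to an error of size $O(T^{1/2})$ in $Y$. By Lemma \ref{lem:local} $(iv)$, the true solution exists, with bounded $L^6$ norm, for a time that depends only on $M$. Conservation of mass allows us to iterate. Together with Lemma \ref{lem:local} $(ii)$, this shows that every $v\in\CC$ is global and
\begin{equation}\label{eq:unit}
\|v\|_{L^6([t,t+1])}^6\ls m(v)^3\qquad\text{for all }t .
\end{equation}
Lemmas \ref{lem:gauge} and \ref{lem:local} now give Theorem \ref{th:decay} $(i)$.

\subsection{Time averages of profiles}
Define
$$\Lambda_T(m):=\sup\big\{\|v\|_{L^6([0,T])}^6:v\in\CC,\ m(v)\le m\big\}.$$
This is subadditive in $T$, so $\alpha(m):=\lim_{T\to\I}\Lambda_T(m)/T=\inf_T\Lambda_T(m)/T$ exists. By \eqref{eq:unit}, $\alpha(m)\ls m^3$. Our goal is to show that
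$$\gamma:=\sup_{0<m\le M}\alpha(m)/m^2$$
is zero. Since $\Lambda_T$ is nondecreasing in $m$, a finite grid of masses shows that for each $\eta>0$ there is $T_\eta\ge1$ with
\begin{equation}\label{eq:upper}
\Lambda_T(m)\le(\gamma m^2+\eta)T\qquad\text{for all }T\ge T_\eta\text{ and }m\le M .
\end{equation}

Let $\ell\ge1$, and apply Proposition \ref{prop:prof} to a sequence $v_k\in\CC$ on $[0,\ell]$. The concentrating profiles are monotone or free. By Theorem \ref{th:mono},
\begin{equation}\label{eq:conc}
\sum_{\text{concentrating}}\|v^a\|_{L^6(I^a)}^6\ls1,\qquad\text{uniformly in }\ell .
\end{equation}
The profiles of unit scale need not belong to $\CC$, but they obey the same bound \eqref{eq:upper}.

\begin{lemma}\label{lem:avg}
For each $\eta>0$ there is $C_\eta$, independent of $\ell$ and of the sequence, such that every profile of unit scale satisfies
$$\|v^a\|_{L^6([0,\ell])}^6\le(\gamma m_a^2+2\eta)\ell+C_\eta .$$
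\end{lemma}

\begin{proof}
In the nonlocal case, $v^a$ solves \eqref{eq:nonlocal} on $[0,\ell]$, and \eqref{eq:upper} applies. Consider the local case, and let $c_k$ be the constant $c$ that belongs to $v_k$. By symmetry, we may assume that $g_k^a$ is the identity. We will show that $c_k+\nu_k(t)$ is nearly constant most of the time. Let $\zeta\in(0,\de/2)$.

\step{Step 1: Subdivision of $[0,\ell]$.}
In Proposition \ref{prop:prof} $(i)$, take so many profiles that the remainder has $L^6$ norm at most $1$ for large $k$. Those that are not of unit scale contribute $O(1)$ to the $L^6([0,\ell])$ norm, by \eqref{eq:conc}. For each of the finitely many others, $\Gamma_K$ does not depend on $k$ and tends to zero as $K\to\I$. We can therefore fix $K$ such that, for large $k$,
$$\Gamma_K(v_k;[0,\ell])\ls1,\qquad B^3\ell/K\le\zeta^2,$$
where the implicit constant is independent of $\ell$. Divide $[0,\ell]$ into $O(\zeta^{-2})$ intervals on which $\Gamma_K\le\zeta^2$, and rescale by $K$. By Lemma \ref{lem:split}, on each of these intervals $v_k$ is within $O(\zeta)$ in $L^\I_tL^2_x$ of a solution $w$ to \eqref{eq:lin} whose potential is real and has $L^2$ norm at most $1$.

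\step{Step 2: Bounded variation.}
We stay in the rescaled variables. Let $z$ be an even Gaussian free solution of unit mass. We take it so wide that, for $0\le t\le K^2\ell$,
$$K^2\ell\,\|z(t)\|_\I^2\le1,\qquad\Big|\int n_{v^a}|z|^2dx-\frac{m_a}2\Big|\le\zeta .$$
With $g:=w\ov z$, we have $\frac d{dt}\int n_w|z|^2dx=-2\int\Im(\ov g\,\pl_xg)\,dx$ for smooth $w$. By approximation and \eqref{eq:bil}, the total variation of $\int n_w|z|^2dx$ on each interval is at most
$$C\|\DD g\|_{L^2_{t,x}}^2+C\|g\|_{L^2_{t,x}}^2\ls1 .$$
Thus $\int n_{v_k}|z|^2dx$ is within $O(\zeta)$ of a function of total variation $O(\zeta^{-2})$. By \eqref{eq:nu}, for a.e. $t$ it differs from $\nu_k+m_a/2$ by at most $\zeta+o(1)$.

We return to the original variables. By Helly's selection theorem, there is a function $b$ on $[0,\ell]$ of total variation $O(\zeta^{-2})$ such that, along a subsequence,
$$\limsup_k|c_k+\nu_k(t)-b(t)|\ls\zeta\qquad\text{for a.e. }t .$$
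By \eqref{eq:nu}, we may truncate $b$ so that $1\le b\le1+M-m_a$.

\step{Step 3: Conclusion.}
Divide $[0,\ell]$ into blocks of length $T_\eta$ and one shorter block. On all but $O(\zeta^{-3})$ blocks, the oscillation of $b$ is at most $\zeta$. On such a block, the coefficients of $v^a$ are uniformly within $O(\zeta)$ of those of \eqref{eq:gauged}, with a constant $c\in[1,1+M-m_a]$. On every block, $\iint|v^a|^6\ls T_\eta$ by \eqref{eq:unit} and Fatou's lemma. Choose $\zeta$ small in terms of $\eta$. Then Lemma \ref{lem:local} $(iv)$ gives $\iint|v^a|^6\le\Lambda_{T_\eta}(m_a)+\eta$ on each good block. Now sum over the blocks and use \eqref{eq:upper}.
\end{proof}

At most $M\eta^{-1/2}$ profiles have mass greater than $\eta^{1/2}$. By Lemma \ref{lem:local} $(ii)$, the remaining profiles of unit scale contribute $O(\eta\ell)$ in total to the sum in Proposition \ref{prop:prof} $(iii)$. Hence Lemma \ref{lem:avg} and \eqref{eq:conc} give
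\begin{equation}\label{eq:sum}
\limsup_{k}\frac1\ell\|v_k\|_{L^6([0,\ell])}^6\le\gamma\sum_{\text{unit scale}}m_a^2+o(1)\qquad\text{as }\ell\to\I,
\end{equation}
along the subsequence in that proposition. The term $o(1)$ does not depend on the sequence.

\subsection{Decay}
Put $\omega(f):=\sup_y\int_y^{y+1}\si_f\,dx$.

\begin{lemma}\label{lem:coer}
In both cases, there are weights $F_0,F_1$, bounded in $C^3([0,M])$, such that the following hold for all $f\in H^1$ with $m(f)\le M$.
\begin{enumerate}[$(i)$]
\item $\CQ_{F_0}(f,V[f])\ge0$. For each $\theta>0$ there is $c_\theta>0$ such that $\CQ_{F_0}(f,V[f])\ge c_\theta$ if $\omega(f)\ge\theta$.
\item $\int\si_f^4\,dx\ls\CQ_{F_1}(f,V[f])+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the local case, take $F_0=F_1=F^c$. Since $V[f]$ is a polynomial in $r$, \eqref{eq:darboux} and \eqref{eq:GN2} give
$$\CQ_{F^c}(f,V[f])=2\|\pl_xr\|_2^2\gs\int\si^4dx\ge\omega(f)^4 .$$

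In the nonlocal case, take $F_0=\pm1$, with the sign of $\xi\Im p(\xi)$. Then
$$\CQ_{F_0}(f,V[f])=2\int|\xi\Im p(\xi)|\,|\wh\si|^2d\xi.$$
Choose $\xi_0\in(0,1)$ such that $\Im p\ne0$ a.e. on $(-\xi_0,\xi_0)$. Convolution with a Fej\'er kernel shows that $\omega(f)\ls\|\wh\si\|_{L^2(-\xi_0,\xi_0)}$. Since $|\wh\si|\le M$, this gives $(i)$. For $(ii)$, take $F_1(n)=n$. By \eqref{eq:GN2}, $\CQ_{F_1}\ge\|\pl_x\si\|_2^2-C\|\si\|_2^2$. It remains to use \eqref{eq:GN2} again, together with $\|\si\|_2^2\ls(\int\si^4)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay} $(ii)$ and Theorem \ref{th:nonlocal}]
Since $M$ is arbitrary and $|\CG^{-1}(v)|\le|v|$, it suffices to prove $\gamma=0$. Suppose that $\gamma>0$.

\step{Step 1: An optimizing sequence.}
Since $\alpha(m)\ls m^3$, a maximizing sequence of masses for $\gamma$ has a limit point $m_*>0$. Put $\alpha_*:=\gamma m_*^2$. There are $v_k\in\CC$ with $\limsup m(v_k)\le m_*$ such that the average of $\|v_k(t)\|_6^6$ over $[0,3k]$ is at least $\alpha_*-o(1)$. By \eqref{eq:upper}, its average over each third of this interval tends to $\alpha_*$.

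Choose $\theta_k\to0$ so slowly that $f_k(t):=\int_0^t(\|v_k\|_6^6-\alpha_*+\theta_k)\,dt'$ satisfies $f_k(k)\to\I$. Let $s_k$ minimize $f_k$ on $[0,k]$. Since $f_k(s_k)\le0$, \eqref{eq:unit} implies $k-s_k\to\I$. Hence
\begin{equation}\label{eq:good}
\liminf_k\frac1\ell\|v_k\|_{L^6([s_k,s_k+\ell])}^6\ge\alpha_*\qquad\text{for every }\ell .
\end{equation}
In the same way, we find $t_k\in[2k,3k]$ with this property. Let $I_k:=[s_k,t_k]$.

\step{Step 2: Localization at the endpoints.}
Let $\eta>0$ be small. Let $\ep$ be small enough for Proposition \ref{prop:drift} to apply with both weights $F_0$ and $F_1$; in Section \ref{sec:drift} we use the constant $\max(M,2/m_*)$ in place of $M$. Decompose $v_k(s_k+\cdot)$ on $[0,\ell]$. By \eqref{eq:sum} and \eqref{eq:good},
$$\gamma m_*^2\le\gamma m_*\sup_{\text{unit scale}}m_a+o(1)\qquad\text{as }\ell\to\I .$$
For a large fixed $\ell$, some profile of unit scale therefore has mass at least $m_*-\ep^2/4$. By Proposition \ref{prop:prof} $(ii)$, along a subsequence, $m(v_k)\ge m_*/2$ and $v_k(s_k)$ is $(\ep,N)$-localized, with $N$ independent of $k$. The same holds for $v_k(t_k)$ along a further subsequence.

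\step{Step 3: Absence of drift.}
Define $K=K_k$ by
$$\Gamma_K(v_k;I_k)+B^3|I_k|/K=\de^2 .$$
Then $K\to\I$. For large $k$, Proposition \ref{prop:drift} applies after rescaling by $K$. In the original variables, it gives for $l=0,1$ a function $w^l$ with
$$\|v_k-w^l\|_{L^\I_tL^2_x}\le\eta,\qquad\int_{I_k}\CQ_{F_l}(w^l,V[w^l])\,dt\le\eta K .$$
For $l=1$, \eqref{eq:Gamma} and Lemma \ref{lem:coer} $(ii)$ give $\de^2\ls\eta+|I_k|/K$. Hence $K\ls k$ if $\eta$ is small. For $l=0$, Lemma \ref{lem:coer} $(i)$ then gives
$$\frac1k\int_k^{2k}\omega(v_k(t))\,dt\ls\eta+\theta+\eta/c_\theta\qquad\text{for every }\theta>0 .$$
Since $\eta$ is arbitrary, the left side tends to zero along a diagonal subsequence.

\step{Step 4: Conclusion.}
Fix $\ell\ge1$, and divide $[k,2k]$ into blocks of length $\ell$, discarding the remainder. By Step 1 and \eqref{eq:unit}, a fixed positive proportion of the blocks satisfy $\iint|v_k|^6\ge\alpha_*\ell/2$. By Step 3, we can select such a block for each $k$ so that the integral of $\omega(v_k)$ over it tends to zero.

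Apply Proposition \ref{prop:prof} on these blocks. Since $\omega$ is invariant under translations and modulations, part $(ii)$ shows that all profiles of unit scale vanish. Part $(iii)$ and \eqref{eq:conc} then give $\alpha_*\ell/2\ls1$, which is false for large $\ell$. Hence $\gamma=0$.
\end{proof}

\end{document}
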